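\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\qto}{\rightarrowtail}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\title{Cycle Matroids of Sparse Graphs:\\ From Quotient-Convergence Back to Local-Global Convergence}
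\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
B\'erczi, Borb\'enyi, Lov\'asz and T\'oth proved that if bounded-degree graphs converge in the local-global sense, then their cycle matroids are quotient-convergent.

In this paper, we prove the converse and remove the degree bound. The cycle matroids of bounded-degree graphs converge if and only if the graphs can be made local-global convergent by deleting a sublinear number of edges and applying Whitney's operations. We extend this characterization to all sequences with tight degree distributions, and show that no other sequence has the matroid of a locally finite graphing as its limit. Under a $3$-connectivity assumption on the limit, for instance for regular graphs of large girth and degree at least $3$, the two notions of convergence coincide. As an application, we obtain a graphing whose cycle matroid is not a limit of finite graphic matroids.
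\end{abstract}

\section{Introduction}

The cycle matroid of a finite graph $G$ is described by its rank function $r_G$, or by the normalized version $\rho_G=r_G/|V(G)|$. Two graphs are \emph{2-isomorphic} if their cycle matroids are isomorphic. By a theorem of Whitney~\cite{whitney}, this happens exactly when, up to isolated vertices, one is obtained from the other by splitting and gluing at cut vertices and twisting at separating pairs.

Lov\'asz~\cite{lovasz-matroid} defined a rank function $\rho_\Gb$ for graphings, the limit objects of bounded-degree graphs. B\'erczi, Borb\'enyi, Lov\'asz and T\'oth~\cite{quotient} introduced a matching notion of convergence. For a setfunction $\varphi$, let $Q_k(\varphi)\subseteq\mathbb{R}^{2^k}$ consist of the functions $I\mapsto\varphi(c^{-1}(I))$, where $c$ is a measurable map from the ground set to $[k]$. A sequence $(\varphi_n)$ is \emph{quotient-convergent} if $(Q_k(\varphi_n))$ is Cauchy in the Hausdorff distance for every $k$. We write $\varphi_n\qto\varphi$ if $Q_k(\varphi_n)\to Q_k(\varphi)$ for every $k$. The same authors proved in~\cite[Theorem~1.1]{cycle} that if bounded-degree graphs $G_n$ converge to $\Gb$ in the local-global sense, then $\rho_{G_n}\qto\rho_\Gb$, and that local convergence is not sufficient for this.

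Several papers have continued this work. Chen, Liu, Xiao and Zhang~\cite{clxz} showed that a quotient limit of cycle matroids of connected bounded-degree graphs is the cycle matroid of a graphing. Dense graphs were considered in~\cite{convergent}, and an axiomatic theory of measurable matroids was developed in~\cite{measurable}. Closest to our subject, Borb\'enyi, Terlov and T\'oth~\cite{btt} proved Whitney's theorems for graphings, together with an asymptotic rigidity theorem for bounded-degree graph sequences. Their results start from a given bijection between two edge sets that preserves the rank, exactly or up to a sublinear error. Quotient-convergence provides no such bijection, and to our knowledge no converse of~\cite[Theorem~1.1]{cycle} was known.

\paragraph{Bounded degrees.}
A converse must allow for Whitney's operations, and for the deletion of a few edges. Our first theorem says that nothing else is needed.

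\begin{thm}\label{thm:bounded}
Let $(G_n)$ be a sequence of finite graphs with degrees at most $D$ and $|V(G_n)|\to\infty$. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item $(\rho_{G_n})$ is quotient-convergent;
\item there are sets $F_n$ of $o(|V(G_n)|)$ edges and graphs $G_n'$, 2-isomorphic to $G_n\setminus F_n$, such that $(G_n')$ has degrees at most $D$, converges in the local-global sense, and $|V(G_n')|=(2+o(1))|V(G_n)|$.
\end{enumerate}
\end{thm}

The factor $2$ is only bookkeeping. Splitting at cut vertices can at most double the number of vertices, and we fill up with isolated ones.

\paragraph{Unbounded degrees.}
We say that $(G_n)$ has \emph{tight degrees} if the proportion of vertices of degree more than $t$ tends to $0$ as $t\to\infty$, uniformly in $n$. Every sequence with bounded average degree has this property, but it need not have a locally convergent subsequence, since a few vertices may be adjacent to all the others. The matroid hardly changes if these few vertices are merged. For $U\subseteq V(G)$, let $G/U$ be obtained by merging $U$ into one distinguished vertex, the \emph{ground}, and deleting the loops. Local-global convergence extends to such \emph{grounded} graphs by never exploring through the ground. The limit objects are locally finite \emph{grounded graphings}; see Section~\ref{sec:prelim}.

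\begin{thm}\label{thm:general}
Let $(G_n)$ be any sequence of finite graphs with $|V(G_n)|\to\infty$. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item $(G_n)$ has tight degrees and $(\rho_{G_n})$ is quotient-convergent;
\item there are sets $U_n$ of $o(|V(G_n)|)$ vertices, edge sets $F_n$ of rank $o(|V(G_n)|)$ in $G_n/U_n$, and grounded graphs $G_n'$, 2-isomorphic to $(G_n/U_n)\setminus F_n$, such that $(G_n')$ converges to a grounded graphing in the local-global sense and $|V(G_n')|=(2+o(1))|V(G_n)|$;
\item $\rho_{G_n}\qto\rho_\Gb$ for some grounded graphing $\Gb$.
\end{enumerate}
\end{thm}

\paragraph{Rigidity.}
An infinite graph is \emph{weakly $3$-connected} if deleting at most two vertices never creates a finite component. We call a locally finite graphing \emph{rigid} if almost every component is infinite and weakly $3$-connected, and the two-ended components are $3$-connected. This is the hypothesis of the general rigidity theorem in~\cite{btt}. For rigid limits, Whitney's operations disappear from the statement, and no assumption on the finite graphs is needed.

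\begin{thm}\label{thm:rigid}
Let $\Hb$ be a rigid graphing and $(G_n)$ be any sequence of finite graphs. Then $\rho_{G_n}\qto\rho_\Hb$ if and only if there are edge sets $F_n$ of rank $o(|V(G_n)|)$ such that $G_n\setminus F_n$ converges to $\Hb$ in the local-global sense. If $(G_n)$ has bounded degrees, then $\rho_{G_n}\qto\rho_\Hb$ if and only if $G_n$ itself converges to $\Hb$ in the local-global sense.
\end{thm}

\begin{cor}\label{cor:girth}
Let $(G_n)$ have bounded degrees and $|V(G_n)|\to\infty$. Suppose that the minimum degree is at least $3$ and the girth tends to infinity, or that every $G_n$ is $5$-connected. Then $(\rho_{G_n})$ is quotient-convergent if and only if $(G_n)$ is local-global convergent.
\end{cor}

Both sufficient conditions are borrowed from~\cite{btt}. Combining Theorem~\ref{thm:rigid} with the disproof of the Aldous--Lyons conjecture~\cite{al1,al2} gives the following.

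\begin{cor}\label{cor:nonsofic}
There is a bounded-degree graphing $\Hb$ such that no sequence of finite graphs, of bounded or unbounded degree, satisfies $\rho_{G_n}\qto\rho_\Hb$.
\end{cor}

\paragraph{The method.}
If two graphings have the same quotients, then compactness gives a rank-preserving map from the edges of a version of one to the edges of the other. A rank-preserving map can be many-to-one and destroy cycles and cuts (Example~\ref{ex:k23}). The main idea is to use the expected rank of Bernoulli percolation, which is determined by the quotients. A map that identifies two edges of a minimal cut would strictly decrease this quantity. We deduce that our map is an isomorphism on every connected component of the matroid, which lets us copy one graph structure onto the edge set of the other. A maximality argument then yields local-global convergence. The proofs do not use the results of~\cite{btt}.

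Our arguments give no rates, and they say nothing about sequences whose limit is not described by a graphing.

\begin{qu}
Is there a graph-theoretic characterization of quotient-convergence of cycle matroids when the degrees are not tight?
\end{qu}

\section{Preliminaries}\label{sec:prelim}

\subsection{Grounded graphs and graphings}

All graphs are loopless, and parallel edges are allowed. A \emph{grounded graph} has a distinguished vertex, the ground, and all its other vertices have finite degree. From now on, the word \emph{vertex} and the notation $V(G)$ refer to these other vertices only. Edges to the ground are \emph{half-edges}, and a graph without them is \emph{ordinary}. Components, distances and balls are defined without passing through the ground, and a half-edge belongs to the component of its vertex. The cycle matroid of a finite grounded graph is that of the whole graph, ground included. For a vertex set $S$, let $\partial S$ be the set of edges with exactly one end in $S$. The set $\partial x$ is the \emph{star} of $x$.

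A \emph{grounded graphing} $\Gb$ is a Borel grounded graph whose vertices form a standard probability space $(J,\mu)$ and whose edges form a standard $\sigma$-finite measure space $(E,\eta)$, satisfying the Mass Transport Principle
\[
\int_J\sum_e f(x,e)\diff\mu(x)=\int_E\sum_x f(x,e)\diff\eta(e)
\]
for all Borel $f\ge0$. Here the sums run over the component of $x$ and of $e$, respectively. The versions for pairs of vertices and pairs of edges follow from this one. Finite grounded graphs are special cases, and a \emph{graphing} is an ordinary grounded graphing. We discard null sets of components without comment.

For $A\subseteq E$, the components of $(J,A)$ are the \emph{clusters} of $A$. A cluster is \emph{free} if it is finite and contains no half-edge of $A$. Let $w_A(x)=1/|C|$ if the cluster $C$ of $x$ is free, and $w_A(x)=0$ otherwise. The rank function is
\[
\rho_\Gb(A)=\int_J\big(1-w_A(x)\big)\diff\mu(x).
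\]
This is the definition of~\cite{lovasz-matroid} for graphings, and it equals $r_G(A)/|V(G)|$ for a finite grounded graph. Clearly, $\rho_\Gb(A)=0$ if and only if $\eta(A)=0$. We will often use the following \emph{locality of $w$}: up to an error of $1/r$, the value $w_A(x)$ is determined by the edges of $A$ at the vertices within distance $r$ of $x$. In particular, $\rho_\Gb$ is continuous under pointwise convergence of edge sets.

A \emph{random edge set} $A$ is given by assigning to each component, in a Borel way, a probability distribution on the subsets of its edges. We write $\bE\rho(A)=\int\bE(1-w_A(x))\diff\mu(x)$. Random vertex sets and labellings are defined similarly, and the Mass Transport Principle applies to expected transports. We denote by $\omega_t$ Bernoulli percolation, which contains each edge independently with probability $t$.

\begin{lem}\label{lem:acc}
Let $Z$ be a random vertex set. Almost surely, in a component meeting $Z$, every infinite vertex set $S$ with finite $\partial S$ contains infinitely many vertices of $Z$.
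\end{lem}
\begin{proof}
Let each vertex distribute unit mass equally among the nearest vertices of $Z$. If $S\cap Z$ is finite, then all mass from $S$ goes to a finite set, so some vertex receives infinite mass. This has probability $0$, since the expected mass received is at most $1$.
\end{proof}

\subsection{Local and local-global convergence}

A \emph{$k$-colouring} is a Borel map from the vertices and edges to $[k]$. Let $L_k(\Gb)$ be the set of distributions of the coloured rooted component of a $\mu$-random vertex, over all $k$-colourings. We use the usual local metric on rooted graphs and the Prokhorov metric on distributions. \emph{Local convergence}, with or without colours, is weak convergence of these distributions. \emph{Local-global convergence} is convergence in the pseudometric
\[
d(\Gb,\Hb)=\sum_{k\ge1}2^{-k}d_{\mathrm{Haus}}\big(L_k(\Gb),L_k(\Hb)\big).
\]
For bounded-degree graphs this is the notion of~\cite{hls}, because edge colours can be encoded by vertex colours~\cite[Chapter~19]{lovasz-book}. A sequence is \emph{locally tight} if the distributions of its uncoloured rooted components form a tight family. The next lemma is the construction of Hatami, Lov\'asz and Szegedy~\cite{hls}, adapted to our setting.

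\begin{lem}\label{lem:compact}
Let $(\Gb_n)$ be a locally tight sequence of grounded graphings, with Borel maps $\kappa_n\colon E(\Gb_n)\to\{0,1\}^{\mathbb N}$. Along a subsequence, $\Gb_n$ converges to a grounded graphing $\Gb$ in the local-global sense, and $(\Gb_n,\kappa_n)$ converges locally to $(\Gb,\kappa)$ for some Borel map $\kappa$.
\end{lem}
\begin{proof}
For each $k$, the sets $L_k(\Gb_n)$ lie in a common compact set, so we may assume that they converge to a closed set $L_k$. For each point of a countable dense subset of each $L_k$, choose colourings of the $\Gb_n$ converging to it. For each $r$, also choose colourings that are injective on the $r$-ball of the root with probability at least $1-1/r$, using a number of colours independent of $n$. These exist by tightness, since Borel graphs of degree at most $b$ have Borel proper $(b+1)$-colourings~\cite{kst}.

Together with $\kappa_n$, these countably many colourings give marks in a compact product space. Pass to a local limit of the marked graphs. It satisfies the Mass Transport Principle, and almost surely its marks are all distinct. Hence the space of rooted marked graphs with the limit distribution, where adjacency means moving the root along an edge, is a grounded graphing $\Gb$ representing this limit. By construction, $L_k\subseteq\overline{L_k(\Gb)}$. Conversely, any colouring of $\Gb$ is approximated by a rule that reads finitely many coordinates of the marks in a bounded ball. Applying this rule to $\Gb_n$ shows that $L_k(\Gb)\subseteq L_k$.
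\end{proof}

\subsection{Quotient-convergence of rank functions}

We say that $\Gb$ and $\Hb$ have the same \emph{profile} if $Q_k(\rho_\Gb)$ and $Q_k(\rho_\Hb)$ have the same closure for all $k$. The following extends~\cite[Theorem~1.1]{cycle}, for the same reason as there.

\begin{lem}\label{lem:forward}
If $\Gb_n\to\Gb$ in the local-global sense, then $\rho_{\Gb_n}\qto\rho_\Gb$.
\end{lem}
\begin{proof}
By the locality of $w$, the set $Q_k(\rho_\Gb)$ is the image of $L_k(\Gb)$ under a uniformly continuous map that does not depend on $\Gb$.
\end{proof}

Passing from $G$ to $G/U$ changes the rank of any edge set by at most $|U|$, and deleting $F$ changes it by at most $r_G(F)$. So the modifications in our theorems do not affect quotient limits.

\begin{lem}\label{lem:tight}
Let $(G_n)$ be a sequence of finite graphs.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If $\rho_{G_n}\qto c\rho_\Hb$ for a grounded graphing $\Hb$ and a constant $c$, then $(G_n)$ has tight degrees.
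\item If $(G_n)$ has tight degrees, then along a subsequence there are sets $U_n$ of $o(|V(G_n)|)$ vertices such that $(G_n/U_n)$ is locally tight. If the degrees are bounded, one can take $U_n=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Otherwise there is $\alpha>0$ such that, for every $t$, infinitely many $G_n$ have at least $\alpha|V(G_n)|$ vertices of degree more than $t$. Fix $k$ and let $t$ be large. A random colouring shows that there is a $k$-colouring of the edges in which half of these vertices see every colour. Then each colour class has normalized rank at least $\alpha/4$. On the other hand, in any $k$-colouring of $\Hb$ some class has rank at most $\int\min(1,\deg(x)/k)\diff\mu(x)$, which tends to $0$ as $k\to\infty$.

(b) Let $a_n(i,j)|V(G_n)|$ be the number of ordered pairs of adjacent vertices of degrees $i$ and $j$. Then $\sum_ja_n(i,j)\le i$, and we may assume that $a_n(i,j)\to a(i,j)$ for all $i,j$. Let $t_n\to\infty$ so slowly that $\sum_{i,j\le t_n}|a_n(i,j)-a(i,j)|\to0$, and let $U_n$ consist of the vertices of degree more than $t_n$. By tightness, $|U_n|=o(|V(G_n)|)$.

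In $G_n/U_n$, the proportion of vertices of degree at most $b$ with a neighbour of degree more than $s$ is at most $\sum_{i\le b}\sum_{j>s}a(i,j)+o(1)$, which is small for large $s$. Each such vertex is reached from at most $(b+1)^r$ roots by paths of length at most $r$ all of whose vertices have degree at most $b$. By induction on $r$, the maximum degree in the $r$-ball of the root is tight.
\end{proof}

\section{Percolation and bonds}\label{sec:perc}

In this section, $\Gb$ is a fixed grounded graphing. In Section~\ref{sec:closure}, we express the rank through a closure operator. In Section~\ref{sec:bonds}, we identify the cuts that this operator can detect. In Section~\ref{sec:corr}, we show that correlating two edges of such a minimal cut strictly decreases the expected rank.

\subsection{The closure operator}\label{sec:closure}

Let $\cl(A)$ be the set of edges that do not belong to $\partial C$ for any free cluster $C$ of $A$. This operator is monotone and $A\subseteq\cl(A)$. If $A\subseteq A'$, then $w_{A'}\le w_A$, and equality holds throughout a component exactly when $A'\subseteq\cl(A)$ there. So for random sets $A\subseteq A'$,
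\begin{equation}\label{eq:span}
\bE\rho(A)=\bE\rho(A')\iff A'\subseteq\cl(A)\ \text{almost surely}.
\end{equation}
The next lemma is the familiar computation of the density of a wired minimal spanning forest; compare~\cite{aldous-lyons,cycle}. It does not need $\mu$ to be finite.

\begin{lem}\label{lem:greedy}
Let $A$ be a random edge set and $u$ be a bounded, possibly random, real labelling of the edges that is injective on components. Then
\[
\bE\rho(A)=\int_E\bP\Big(e\in A,\ e\notin\cl\{f\in A\mid u(f)<u(e)\}\Big)\diff\eta(e).
\]
\end{lem}
\begin{proof}
Let $A_s=\{f\in A\mid u(f)<s\}$. The function $s\mapsto w_{A_s}(x)$ decreases from $1$ to $w_A(x)$ and has countable range, so $1-w_A(x)$ is the sum of its jumps. By the locality of $w$, a jump can only occur at $s=u(e)$ for an edge $e\in A$ in the component of $x$, and its size is $w_{A_s}(x)-w_{A_s+e}(x)$. Send this amount from $x$ to $e$. Then $e$ receives the decrease in the number of free clusters caused by adding it to $A_s$. This is $1$ if $e\notin\cl(A_s)$, and $0$ otherwise.
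\end{proof}

We record two consequences. Independent uniform labels give
\begin{equation}\label{eq:russo}
\bE\rho(A)=\int_0^1\int_E\bP\Big(e\in A,\ e\notin\cl\big((A\cap\omega_t)-e\big)\Big)\diff\eta(e)\diff t,
\end{equation}
where $\omega_t$ is independent of $A$. Next, fix $u\colon E\to(0,1)$, and add $1$ to the labels outside $A$. This shows that $\bE\rho(A\cup Y)-\bE\rho(A)$ is the integral of
\[
\bP\big(e\in Y\setminus A,\ e\notin\cl(A\cup\{f\in Y\mid u(f)<u(e)\})\big),
\]
which decreases as $A$ grows. Therefore, for any pair $(X,W)$ of random edge sets, the function $A\mapsto\bE\rho(X\cup(A\cap W))$ is submodular on Borel sets.

\subsection{Bonds and blocks}\label{sec:bonds}

A component is \emph{thin} if it has no half-edges and, for every $t<1$, all clusters of $\omega_t$ in it are almost surely finite. A \emph{cut} is a finite set of the form $\partial S$, where $S$ is contained in one component, and $S$ is required to be finite unless that component is thin. The cuts of a component are closed under symmetric difference. Minimal nonempty cuts are called \emph{bonds}. Every cut is a disjoint union of bonds, and the bonds are the circuits of a finitary binary matroid. We call the connected components of this matroid \emph{blocks}. Thus two distinct edges are in the same block if and only if some bond contains both.

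For $t<1$, almost surely, every $X\subseteq\omega_t$ and every edge $e$ satisfy
\begin{equation}\label{eq:bond}
e\notin\cl(X)\iff\text{some bond through $e$ is disjoint from $X$}.
\end{equation}
Indeed, the boundary of a free cluster is a cut. Conversely, suppose that a bond $\partial S$ through $e$ avoids $X$. Then the cluster of the end of $e$ in $S$ stays inside $S$ and has no half-edge. It is finite because $S$ is finite or the component is thin. Substituting~\eqref{eq:bond} into~\eqref{eq:russo}, we obtain the following.

\begin{cor}\label{cor:blocks}
If two random edge sets have the same distribution on each block, then they have the same expected rank.
\end{cor}

Conversely, percolation recognizes the bonds.

\begin{lem}\label{lem:recognize}
Let $B$ be a finite set of edges and $e\in B$. Then $B$ contains a bond through $e$ if and only if $\bP(e\in\cl(\omega_t\setminus B))=0$ for all $t<1$.
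\end{lem}
\begin{proof}
The `only if' part follows from~\eqref{eq:bond}. Suppose that $B$ contains no bond through $e$, and hence no cut through $e$. If a path avoiding $B$ joins the ends of $e$, possibly through the ground, then it is contained in $\omega_t$ with positive probability, and we are done. Assume that there is no such path. By Harris' inequality, it suffices to show the following for each vertex $x$ of $e$: for $t$ close to $1$, the cluster of $x$ in $\omega_t\setminus B$ is not free with positive probability.

This is clear if $x$ is joined to the ground in $\Gb\setminus B$. Otherwise the component $S$ of $x$ in $\Gb\setminus B$ satisfies $e\in\partial S\subseteq B$. Since $\partial S$ is not a cut, $S$ is infinite and the component of $x$ in $\Gb$ is not thin. So for $t$ close to $1$, the union $Z$ of the non-free clusters of $\omega_t$ meets this component with positive probability. In that case $Z\cap S$ is infinite by Lemma~\ref{lem:acc}. As $B$ is finite, $\omega_t\setminus B$ must then have an infinite cluster in $S$. With positive probability, such a cluster contains $x$, since $S$ is connected in $\Gb\setminus B$.
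\end{proof}

\subsection{Correlated percolation}\label{sec:corr}

Let $\kappa$ be a Borel map from $E$ to a standard Borel space. We write $\omega_t^\kappa$ for the random edge set that contains each fibre of $\kappa$ with probability $t$, independently for distinct fibres. The notation $\omega_t^{\cP}$ for a finite Borel partition $\cP$ is analogous. Put
\[
\Phi_\Gb(t)=\bE\rho(\omega_t).
\]
The next lemma rests on a standard property of the multilinear extension of a submodular function; see~\cite{ccpv} for this extension.

\begin{lem}\label{lem:corr}
If the pair $(X,W)$ of random edge sets is independent of $\omega_t^\kappa$ and $\omega_t$, then
\[
\bE\rho\big(X\cup(\omega_t^\kappa\cap W)\big)\le\bE\rho\big(X\cup(\omega_t\cap W)\big).
\]
Moreover, $\Phi_\Gb(t)=\sup_{\cP}\bE\rho(\omega_t^{\cP})$. In particular, $\Phi_\Gb$ is determined by the profile of $\Gb$.
\end{lem}
\begin{proof}
Let $\psi(A)=\bE\rho(X\cup(A\cap W))$. Splitting a class of $\cP$ into $Y_1$ and $Y_2$ changes $\bE\psi(\omega_t^{\cP})$ by
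\[
t(1-t)\,\bE\big[\psi(A\cup Y_1)+\psi(A\cup Y_2)-\psi(A\cup Y_1\cup Y_2)-\psi(A)\big]\ge0,
\]
where $A$ is the random union of the other classes. Take a refining sequence of finite partitions $\cP_m$ into unions of fibres that eventually separates any two fibres. Take refinements $\cQ_m$ of $\cP_m$ that eventually separate any two edges. On a fixed finite set of edges and for large $m$, the sets $\omega_t^{\cP_m}$ and $\omega_t^{\cQ_m}$ are distributed as $\omega_t^\kappa$ and $\omega_t$. The first two assertions now follow from the locality of $w$. Finally, $\bE\rho(\omega_t^{\cP})$ is a fixed linear function of the quotient defined by $\cP$.
\end{proof}

The key point is the case of equality.

\begin{prop}\label{prop:strict}
If $\bE\rho(\omega_p^\kappa)=\Phi_\Gb(p)$ for all $p<1$, then $\kappa$ is injective on almost every block.
\end{prop}
\begin{proof}
Call $e,f\notin\cl(X)$ \emph{parallel over $X$} if $e\in\cl(X+f)$. Equivalently, they have the same ends after each free cluster of $X$ is shrunk to a point and all other vertices are merged with the ground. This is an equivalence relation with finite classes. Fix a Borel linear order on $E$. Let $Z(X)$ be the set of edges $e$ that are parallel over $X$ to some $f<e$ with $\kappa(f)=\kappa(e)$.

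Suppose that a bond $B$ contains edges $f<e$ with $\kappa(f)=\kappa(e)$. The set $B-f$ contains no bond. By Lemma~\ref{lem:recognize}, for $t$ close to $1$ we have $e\in\cl((\omega_t\setminus B)+f)$ with positive probability. This event is independent of the event $\omega_t\cap B=\emptyset$. When both occur, $e,f\notin\cl(\omega_t)$ by~\eqref{eq:bond}, and so $e\in Z(\omega_t)$. Hence, if the proposition fails, there is $t<1$ for which $Z(\omega_t)$ has positive expected measure.

Let $X,X',Y,Y'$ be independent copies of $\omega_t,\omega_t^\kappa,\omega_{1/2},\omega_{1/2}^\kappa$, respectively. Put $Z=Z(X)$ and $p=(1+t)/2$. Then
\begin{align*}
\bE\rho(\omega_p^\kappa)=\bE\rho(X'\cup Y')&\le\bE\rho(X\cup Y')=\bE\rho\big(X\cup(Y'\setminus Z)\big)\\
&\le\bE\rho\big(X\cup(Y\setminus Z)\big)<\bE\rho(X\cup Y)=\Phi_\Gb(p).
\end{align*}
The two weak inequalities are instances of Lemma~\ref{lem:corr}. For the equality between them, let $e\in Y'\cap Z$. The least edge parallel to $e$ in the fibre of $e$ belongs to $Y'\setminus Z$, so $e\in\cl(X\cup(Y'\setminus Z))$, and~\eqref{eq:span} applies. For the strict inequality, let $e\in Z$, and choose a free cluster $C$ of $X$ with $e\in\partial C$. With positive probability $Y\cap\partial C=\{e\}$, and then $e\in Y$ but $e\notin\cl(X\cup(Y\setminus Z))$. So~\eqref{eq:span} applies again. The displayed chain contradicts the assumption.
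\end{proof}

\section{Rank-preserving maps}\label{sec:maps}

A Borel map $\pi\colon E(\Gb)\to E(\Hb)$ is \emph{rank-preserving} if $\rho_\Gb(\pi^{-1}A)=\rho_\Hb(A)$ for all Borel sets $A$. We construct such maps in Section~\ref{sec:exist}, and show in Section~\ref{sec:transfer} that they preserve bonds when the two profiles agree. In Section~\ref{sec:split}, we use them to pull back a graph structure.

\subsection{Existence}\label{sec:exist}

\begin{lem}\label{lem:embed}
Let $(\Gb_n)$ be locally tight with $\rho_{\Gb_n}\qto\rho_\Hb$. Then a subsequence has a local-global limit $\Gb$ with the same profile as $\Hb$ and with a rank-preserving map $\pi\colon E(\Gb)\to E(\Hb)$.
\end{lem}
\begin{proof}
Regard $E(\Hb)$ as a Borel subset of $\{0,1\}^{\mathbb N}$. For each $m$, the first $m$ digits define a quotient of $\rho_\Hb$, which is a limit of quotients of $\rho_{\Gb_n}$. Diagonalizing, we find maps $\kappa_n\colon E(\Gb_n)\to\{0,1\}^{\mathbb N}$ with $\rho_{\Gb_n}(\kappa_n^{-1}A)\to\rho_\Hb(A\cap E(\Hb))$ for all clopen $A$. Let $(\Gb,\kappa)$ be given by Lemma~\ref{lem:compact}. The profile of $\Gb$ is that of $\Hb$ by Lemma~\ref{lem:forward}.

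By the locality of $w$, we have $\rho_\Gb(\kappa^{-1}A)=\rho_\Hb(A\cap E(\Hb))$ for clopen $A$. Both sides are continuous under monotone limits, so the identity holds for all Borel $A$ by the monotone class theorem. Taking the complement of $E(\Hb)$ for $A$ shows that $\kappa$ maps almost every edge into $E(\Hb)$.
\end{proof}

On its own, a rank-preserving map says little about the graphs.

\begin{ex}\label{ex:k23}
Colour the three paths of length two between the vertices of degree $3$ in $K_{2,3}$ by $ab$, $bc$ and $ca$. Every colour class has rank $2$, and any two classes form a spanning tree. The same ranks arise from two disjoint triangles, each coloured $a,b,c$. Add an isolated vertex to $K_{2,3}$ and take continuum many copies. This gives a two-to-one rank-preserving map from a triangle-free graphing to a graphing consisting of triangles.
\end{ex}

\subsection{Preservation of bonds}\label{sec:transfer}

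\begin{thm}\label{thm:transfer}
Let $\Gb$ and $\Hb$ be grounded graphings with the same profile, and let $\pi\colon E(\Gb)\to E(\Hb)$ be rank-preserving. Then $\pi$ is measure preserving. It maps almost every block of $\Gb$ bijectively onto a block of $\Hb$, and this bijection preserves bonds in both directions.
\end{thm}
\begin{proof}
Throughout the proof, $X$ is Bernoulli percolation on $\Hb$ with parameter $t\in(0,1)$. Note that preimages of null sets are null.

\begin{cla}\label{cla:random}
If $Y=X\cap A$ for a Borel set $A$, or $Y=\cl_\Hb(X)$, then $\bE\rho_\Gb(\pi^{-1}Y)=\bE\rho_\Hb(Y)$.
\end{cla}
\begin{claimproof}
Let $\cl^r$ be defined like $\cl$, but using only free clusters with at most $r$ vertices. Suppose first that $Y=X\cap A$ or $Y=\cl^r_\Hb(X)$. Then membership of an edge in $Y$ depends on finitely many coordinates of $X$. Replace $X$ by $\omega_t^{\cP_m}$, where $(\cP_m)$ is a refining sequence of finite partitions of $E(\Hb)$ that separates points. Now $Y$ is a Borel set for each of the finitely many outcomes, so the identity holds. Letting $m\to\infty$ and using the locality of $w$ in both graphings, we get the identity for $X$. Finally, $\cl^r_\Hb(X)$ decreases to $\cl_\Hb(X)$.
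\end{claimproof}

By the claim and Lemma~\ref{lem:corr}, $\bE\rho_\Gb(\pi^{-1}X)=\Phi_\Hb(t)=\Phi_\Gb(t)$. So $\pi$ is injective on blocks by Proposition~\ref{prop:strict}. In other words, $\pi^{-1}X$ is Bernoulli percolation on each block of $\Gb$.

Corollary~\ref{cor:blocks} and the claim now give $\bE\rho_\Gb(\omega_t\cap\pi^{-1}A)=\bE\rho_\Hb(\omega_t\cap A)$. By~\eqref{eq:russo} and monotone convergence, $\bE\rho(\omega_t\cap W)/t\to\eta(W)$ as $t\to0$, for any Borel edge set $W$ of a grounded graphing. Thus $\pi$ is measure preserving.

\begin{cla}\label{cla:events}
For almost every $t$ and almost every $e\in E(\Gb)$, the following events agree almost surely:
\[
\mathcal A_e=\{\text{some bond through $e$ avoids }\pi^{-1}X\},\qquad \mathcal B_e=\{\pi(e)\notin\cl_\Hb(X)\}.
\]
\end{cla}
\begin{claimproof}
Take an independent copy $X_K$ of $X$ for each block $K$ of $\Gb$, and let
\[
\widehat X=\bigcup_K\big(K\cap\pi^{-1}X_K\big),\qquad \widehat Y=\bigcup_K\big(K\cap\pi^{-1}\cl_\Hb(X_K)\big).
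\]
Then $\widehat X$ is Bernoulli percolation on $\Gb$ and $\widehat X\subseteq\widehat Y$. By Corollary~\ref{cor:blocks} and Claim~\ref{cla:random},
\[
\bE\rho_\Gb(\widehat Y)=\bE\rho_\Gb\big(\pi^{-1}\cl_\Hb(X)\big)=\bE\rho_\Hb\big(\cl_\Hb(X)\big)=\Phi_\Hb(t)=\bE\rho_\Gb(\widehat X).
\]
So $\widehat Y\subseteq\cl_\Gb(\widehat X)$ by~\eqref{eq:span}. In view of~\eqref{eq:bond}, this says that $\mathcal A_e\subseteq\mathcal B_e$ almost surely. On the other hand, \eqref{eq:russo}, \eqref{eq:bond} and measure preservation give
\[
\int_0^1\int\frac{\bP(\mathcal A_e)}{1-t}\diff\eta_\Gb(e)\diff t=\rho_\Gb(E(\Gb))=\rho_\Hb(E(\Hb))=\int_0^1\int\frac{\bP(\mathcal B_e)}{1-t}\diff\eta_\Gb(e)\diff t.
\]
These integrals are finite, and the claim follows.
\end{claimproof}

After discarding a null set, we may assume that Claim~\ref{cla:events} holds for every edge along a fixed sequence $t\to1$. Let $e$ lie in the block $K$, and let $B\subseteq E(\Hb)$ be a finite set containing $\pi(e)$. Condition on the event $X\cap B=\emptyset$, which has positive probability, and apply Lemma~\ref{lem:recognize} in both graphings. We find that
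\begin{equation}\label{eq:transfer}
\text{$B$ contains a bond through $\pi(e)$}\iff\text{$K\cap\pi^{-1}B$ contains a bond through $e$}.
\end{equation}

Let $C\subseteq K$ be a bond. By~\eqref{eq:transfer}, $\pi(C)$ contains a bond $B$, and $K\cap\pi^{-1}B\subseteq C$ contains a bond. By the minimality of $C$, we get $\pi(C)=B$. Conversely, let $B$ be a bond through $\pi(e)$, where $e\in K$. Then $K\cap\pi^{-1}B$ contains a bond $C$. Its image is a bond contained in $B$, so $\pi(C)=B$. This proves the theorem.
\end{proof}

\subsection{Split graphings}\label{sec:split}

A grounded graphing is \emph{split} if the star of every non-isolated vertex is a bond. In that case the blocks are the edge sets of the components. Being split depends only on the distribution of the rooted component.

\begin{lem}\label{lem:split}
If $\rho_\Hb(E)\le1/2$, then there is a split grounded graphing $\Hb'$ on the same edge space with $\rho_{\Hb'}=\rho_\Hb$. If $\Hb$ is ordinary with degrees at most $D$, then so is $\Hb'$.
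\end{lem}
\begin{proof}
Decompose each star $\partial x$ into disjoint bonds in a Borel way. Replace $x$ by one vertex $(x,B)$ with star $B$ for each of these bonds $B$. Give a set $W$ of new vertices the measure $\int|\{B\mid(x,B)\in W\}|\diff\mu(x)$. The resulting graph $\Hb'$ satisfies the Mass Transport Principle with the same edge measure.

The boundary of a finite set in $\Hb$ is the boundary of a finite set in $\Hb'$. The boundary of a finite connected set in $\Hb'$ is a symmetric difference of bonds of $\Hb$, and so it is a cut of $\Hb$. By~\eqref{eq:bond}, the two closure operators therefore agree almost surely on subsets of $\omega_t$, and $\rho_{\Hb'}=\rho_\Hb$ by~\eqref{eq:russo}.

Each new vertex has $w_E\le1/2$, so the new vertices have total measure at most $2\rho_\Hb(E)\le1$. Add isolated vertices to make the total $1$. By Lemma~\ref{lem:recognize}, $\Hb'$ and $\Hb$ have the same bonds. Hence $\Hb'$ is split.
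\end{proof}

Suppose that $\Hb$ is split in Theorem~\ref{thm:transfer}. We define a grounded graph $\Gb^\pi$ on the edge set $E(\Gb)$. Its vertices are the pairs $(v,B)$, where $v\in V(\Hb)$ and $B$ is a bond of $\Gb$ with $\pi(B)=\partial v$. The star of $(v,B)$ is $B$, and an edge lying in only one star is a half-edge. By Theorem~\ref{thm:transfer}, $\pi$ maps each component of $\Gb^\pi$ isomorphically onto a component of $\Hb$, and \emph{$\Gb^\pi$ has the same bonds and blocks as $\Gb$}.

\emph{Anchor} each $(v,B)$, in a Borel way, at a vertex of $\Gb$ incident with $B$. Each vertex of $\Gb$ anchors finitely many pairs. Measure a set of pairs by the expected number of its elements anchored at a $\mu_\Gb$-random vertex. Then $\Gb^\pi$ satisfies the Mass Transport Principle with edge measure $\eta_\Gb$. Since $\pi$ is measure preserving, the map $(v,B)\mapsto v$ carries this vertex measure to the restriction of $\mu_\Hb$ to the non-isolated vertices.

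\section{Characterization of convergence}\label{sec:char}

We first carry out the construction of $\Gb^\pi$ on finite graphs in Section~\ref{sec:finite}. This yields graphs that have at least the colourings of $\Hb$. In Section~\ref{sec:proofs}, we choose $\Hb$ so that they cannot have more, and prove Theorems~\ref{thm:bounded} and~\ref{thm:general}.

\subsection{Rebuilding finite graphs}\label{sec:finite}

\begin{prop}\label{prop:rebuild}
Let $\Hb$ be split, and let $(G_n)$ be a locally tight sequence of finite grounded graphs with $|V(G_n)|\to\infty$ and $\rho_{G_n}\qto\rho_\Hb$. Along a subsequence, there are edge sets $F_n$ of rank $o(|V(G_n)|)$ and grounded graphs $G_n'$, 2-isomorphic to $G_n\setminus F_n$, such that $|V(G_n')|=(1+o(1))|V(G_n)|$ and
\[
\dist\big(\nu,L_k(G_n')\big)\to0\qquad\text{for all $k$ and all $\nu\in L_k(\Hb)$}.
\]
If $\Hb$ is ordinary with degrees at most $D$, then so are the $G_n'$.
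\end{prop}
\begin{proof}
Take $\Gb$ and $\pi$ from Lemma~\ref{lem:embed}. Fix a colouring $c$ of $\Hb$, pulled back to $\Gb^\pi$, a radius $R$ and $\eps>0$. For all large $n$, we construct $F_n$ and a coloured $G_n'$ with the following properties: the rank of $F_n$ and the error in $|V(G_n')|$ are $O(\eps|V(G_n)|)$, and the distribution of coloured $R$-balls is within $O(\eps)$ of that of $(\Hb,c)$. This suffices, because we can let $\eps\to0$ and $R\to\infty$ slowly, while $c$ runs through a refining sequence of colourings that separates points.

\smallskip\noindent\emph{Encoding.}
Fix a Borel proper edge colouring of $\Gb$ with countably many colours~\cite{kst}. Every edge in the component of $x$ then has an \emph{address} from $x$, namely the colour sequence of a walk from $x$ ending with that edge. Mark each edge with its proper colour, its $c$-colour, and the number, $1$ or $2$, of vertices of $\Gb^\pi$ incident with it. Mark each vertex $x$ with a finite list that has one \emph{entry} for each vertex $z$ of $\Gb^\pi$ anchored at $x$. This entry consists of $c(z)$ and addresses of the edges in the star of $z$.

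There are countably many marks; enumerate them. By local-global convergence, truncation and diagonalization, we can mark the $G_n$ with these marks so that the distribution of marked $r$-balls converges to that of $\Gb$ in total variation, for every $r$.

\smallskip\noindent\emph{Decoding.}
Let $\Gamma$ be $\Gb$ or one of the marked graphs $G_n$, and fix $j\in\mathbb N$ and $\delta>0$. We define a coloured grounded graph $\Gamma^j$. Its vertices are the entries at those vertices of $\Gamma$ whose mark is among the first $j$. An entry names the edges at its addresses, where an invalid or ambiguous address names nothing. An edge of $\Gamma$ belongs to $\Gamma^j$ if it is named by exactly as many entries as its mark prescribes. It then joins these two entries, or joins the single entry to the ground.

Let $F^0$ consist of the edges outside $\Gamma^j$ together with a Bernoulli set $\omega_\delta$. Call a vertex of $\Gamma$ \emph{matched} if its star agrees outside $F^0$ with the boundary in $\Gamma^j$ of a set of entries located within distance $j$ of it. Call an entry \emph{matched} if its star in $\Gamma^j$ agrees outside $F^0$ with the boundary in $\Gamma$ of a set of vertices within distance $j$ of it. Distances are measured in $\Gamma$. Let $F$ be the union of $F^0$ and the stars of all unmatched vertices and entries.

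The graphs $\Gamma\setminus F$ and $\Gamma^j\setminus F$ have the same edges. Every star of either graph is empty or is the boundary of a finite set in the other. For finite $\Gamma$, their cut spaces over $GF(2)$ therefore coincide, and so they have the same cycle matroid.

\smallskip\noindent\emph{Estimates.}
First let $\Gamma=\Gb$. The graphs $\Gb^j$ increase to $\Gb^\pi$. A star of $\Gb$ is a disjoint union of bonds, and each of them has the form $\partial S$ in $\Gb^\pi$. If such an $S$ is infinite, then it lies in a thin component of $\Gb^\pi$. In that case, replace $S$ by the union of those clusters of $\Gb^\pi[S]\setminus\omega_\delta$ that meet an edge of $\partial S$. This set is almost surely finite and has the same boundary outside $\omega_\delta$. So almost surely every vertex of $\Gb$ is matched for all large $j$. By symmetry, the same holds for entries. Consequently, $F$ converges pointwise to $\omega_\delta$ as $j\to\infty$.

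By dominated convergence, we can choose $\delta$ and then $j$ so that both of the following sets have expected measure less than $\eps$: the vertices of $\Gb$ incident with $F$, and the vertices of $\Gb^\pi$ that are outside $\Gb^j$ or whose $R$-ball meets $F$.

For fixed $j$, the construction has a bounded number of entries per vertex and only inspects balls of bounded radius. So for large $n$, the coloured $R$-ball counts of $G_n^j$, divided by $|V(G_n)|$, are within $O(\eps)$ in $\ell^1$ of those of $\Gb^\pi$. For the same reason, the expected number of vertices of $G_n$ incident with $F$, plus the expected number of entries whose $R$-ball in $G_n^j$ meets $F$, is at most $2\eps|V(G_n)|$. Fix an outcome $F_n$ for which this sum is at most its expectation. The rank of $F_n$ is at most the number of vertices incident with it.

Finally, let $G_n'$ be $G_n^j\setminus F_n$ together with isolated vertices, whose numbers and colours approximate those of the isolated vertices of $\Hb$. This graph has the required properties. If $\Hb$ is ordinary with degrees at most $D$, then every edge mark prescribes two entries and every entry names at most $D$ edges, which gives the last assertion.
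\end{proof}

\subsection{Proof of the characterizations}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]\mbox{}\\
(iii)$\Rightarrow$(i): This is Lemma~\ref{lem:tight}(a).\\
(i)$\Rightarrow$(iii): By Lemmas~\ref{lem:tight}(b), \ref{lem:compact} and~\ref{lem:forward}, a subsequence quotient-converges to some $\rho_\Gb$. Hence so does the whole sequence.\\
(ii)$\Rightarrow$(i): If $G_n'\to\Hb$, then $\rho_{G_n}\qto2\rho_\Hb$ by Lemma~\ref{lem:forward}. The degrees are tight by Lemma~\ref{lem:tight}(a).\\
(i)$\Rightarrow$(ii): Add $|V(G_n)|$ isolated vertices to $G_n$ and keep the notation. We now have $\rho_{G_n}\le1/2$, and we look for $G_n'$ with $(1+o(1))|V(G_n)|$ vertices. By (iii) and Lemma~\ref{lem:split}, $\rho_{G_n}\qto\rho_{\Hb_0}$ for a split grounded graphing $\Hb_0$.

Let $\cK$ be the class of grounded graphings that have the same distribution of the rooted component and the same profile as $\Hb_0$. All members of $\cK$ are split, and $\cK$ is compact with respect to $d$ by Lemmas~\ref{lem:compact} and~\ref{lem:forward}. For each $k$, let $(\nu_{k,i})_{i\ge1}$ be dense among the distributions of rooted $k$-coloured graphs. The function
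\[
\Psi(\Hb)=\sum_{k,i\ge1}2^{-k-i}\dist\big(\nu_{k,i},L_k(\Hb)\big)
\]
is continuous, so it attains its minimum on $\cK$ at some $\Hb$. This graphing is maximal in the following sense:
\begin{equation}\label{eq:max}
\text{if $\Hb'\in\cK$ and $L_k(\Hb)\subseteq\overline{L_k(\Hb')}$ for all $k$, then $d(\Hb,\Hb')=0$.}
\end{equation}
Indeed, a strict inclusion between the closures for some $k$ would give $\Psi(\Hb')<\Psi(\Hb)$.

Consider any subsequence of $(G_n)$. Along a further subsequence, choose $U_n$ by Lemma~\ref{lem:tight}(b) and apply Proposition~\ref{prop:rebuild} to $G_n/U_n$ and $\Hb$. The resulting graphs $G_n'$ converge locally to $\Hb$, and $\rho_{G_n'}\qto\rho_\Hb$. By Lemma~\ref{lem:compact}, we may assume that they have a local-global limit $\Hb'$. Then $\Hb'\in\cK$ and $L_k(\Hb)\subseteq\overline{L_k(\Hb')}$ for all $k$. So $G_n'\to\Hb$ in the local-global sense by~\eqref{eq:max}.

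To return to the whole sequence, let $\delta_n$ be the infimum of
\[
\frac{|U|+r_{G_n/U}(F)+\big||V(G')|-|V(G_n)|\big|}{|V(G_n)|}+d(G',\Hb)
\]
over all $U$, $F$ and $G'$ such that $G'$ is 2-isomorphic to $(G_n/U)\setminus F$. We have shown that every subsequence of $(\delta_n)$ has a further subsequence tending to $0$. Hence $\delta_n\to0$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The implication (ii)$\Rightarrow$(i) follows from Lemmas~\ref{lem:compact} and~\ref{lem:forward}. For the converse, run the previous proof with $U_n=\emptyset$. The graphing $\Hb_0$ is ordinary with degrees at most $D$, hence so are $\Hb$ and the graphs $G_n'$. We restrict the infimum defining $\delta_n$ accordingly. Finally, $|F_n|\le D\,r_{G_n}(F_n)=o(|V(G_n)|)$.
\end{proof}

\section{Rigidity}\label{sec:rigid}

In Section~\ref{sec:stars}, we show that $\Gb^\pi=\Gb$ when the target is rigid, and deduce Theorem~\ref{thm:rigid}. The argument follows the classical idea of recognizing the stars of a $3$-connected graph as its non-separating bonds. The two corollaries are proved in Section~\ref{sec:cor}.

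\subsection{Recovering the vertices}\label{sec:stars}

We use the following known fact; see~\cite{adams}, \cite[IV.24]{gaboriau} and~\cite[Section~8]{aldous-lyons}. Suppose that the components of a locally finite graphing have a sequence of random partitions into finite parts, such that any two vertices of a component lie in the same part with probability tending to $1$. Then the graphing is hyperfinite, and almost every component has at most two ends. In particular, thin components have at most two ends.

\begin{prop}\label{prop:rigid}
Suppose that $\Hb$ is rigid in Theorem~\ref{thm:transfer}. Then $\pi$ is induced by a measure preserving map $V(\Gb)\to V(\Hb)$ that is an isomorphism on almost every component. In particular, $\Gb$ is rigid and $L_k(\Hb)\subseteq L_k(\Gb)$ for all $k$.
\end{prop}
\begin{proof}
A one-ended weakly $3$-connected graph is $3$-connected. So each component of $\Hb$ is either $3$-connected, or weakly $3$-connected with more than two ends, and in the latter case it is not thin. In both cases all stars are bonds. Thus $\Hb$ is split and $\Gb^\pi$ is defined.

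Let $K$ be a block of $\Gb$, identified through $\pi$ with the edge set of a component $H$ of $\Hb$. Let $v\in V(H)$ and $B=\partial_Hv$. Since $B$ is a bond of $\Gb$, we can write $B=\partial_\Gb S$.

\begin{cla}
The set $S$ can be chosen so that no edge of $K$ has both ends in $S$.
\end{cla}
\begin{claimproof}
Suppose first that $H$ is $3$-connected. In both graphs, the finite cycles in $K$, including those through the ground, are the minimal nonempty finite sets that meet every bond evenly. So they are the same in $\Gb$ and in $H$. As $H-v$ is $2$-connected, any two edges of $K\setminus B$ lie on a common cycle avoiding $B$. Hence $K\setminus B$ lies entirely on one side of $\partial_\Gb S$. If $S$ is finite, this is the outer side, because $K$ is infinite. If $S$ is infinite, then the component is thin, and we may replace $S$ by its complement when necessary.

Now suppose that $H$ has more than two ends. Then $K$ does not lie in a thin component of $\Gb$. Indeed, on such components we can partition the vertices of $\Gb^\pi$ according to the $\omega_t$-clusters of their anchors, let $t\to1$, and apply the fact quoted above. So in both graphs the cuts under consideration are boundaries of finite sets. In particular, $S$ is finite, and so is the set $T$ of edges of $K$ with both ends in $S$.

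Let $u\ne v$ be a vertex of $H$, and write $\partial_Hu=\partial_\Gb S'$. Then $\partial_\Gb(S\cap S')\setminus B=\partial_Hu\cap T$. The part of a cut lying in $K$ is a cut of $H$. So there is a finite set $W\subseteq V(H)$ with $\partial_HW\setminus B=\partial_Hu\cap T$, and we may assume $v\notin W$. The set $W-u$ has no outside neighbours other than $u$ and $v$, so it is empty by weak $3$-connectivity. Therefore $\partial_Hu\cap T$ is either empty or equal to $\partial_Hu\setminus B$. It follows that the finite set of vertices of $H$ incident with $T$ has no outside neighbour other than $v$. Hence $T=\emptyset$.
\end{claimproof}

Let $x\in S$ be an end of an edge of $B$. By the claim, $\partial_\Gb x\cap K$ is a nonempty cut contained in $B$, so it equals $B$. Put $\varphi(v,B)=x$. The map $\varphi\colon V(\Gb^\pi)\to V(\Gb)$ is injective on each component, since distinct vertices of $H$ have distinct stars. It therefore maps each component of $\Gb^\pi$ isomorphically onto the subgraph of $\Gb$ formed by the corresponding block.

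By the Mass Transport Principle, $\int|\varphi^{-1}(x)|\diff\mu_\Gb(x)=\mu_\Hb(V(\Hb))=1$. Since $\rho_\Gb(E(\Gb))=\rho_\Hb(E(\Hb))=1$, almost no vertex of $\Gb$ is isolated, and so $|\varphi^{-1}(x)|\ge1$ almost everywhere. Thus $\varphi$ is a measure preserving isomorphism between $\Gb^\pi$ and $\Gb$. The last assertion follows by pulling back colourings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The `if' parts follow from Lemma~\ref{lem:forward}. Assume that $\rho_{G_n}\qto\rho_\Hb$, and consider any subsequence. By Lemmas~\ref{lem:tight} and~\ref{lem:embed}, along a further subsequence the graphs $G_n/U_n$ converge in the local-global sense to some $\Gb$ that has the profile of $\Hb$ and a rank-preserving map to $\Hb$. Here $|U_n|=o(|V(G_n)|)$. By Proposition~\ref{prop:rigid}, $\Gb$ is rigid and $L_k(\Hb)\subseteq L_k(\Gb)$.

Now apply Lemma~\ref{lem:embed} and Proposition~\ref{prop:rigid} to the constant sequence $\Hb$, with $\Gb$ as the target. This gives $\Hb'$ with $d(\Hb',\Hb)=0$ and $L_k(\Gb)\subseteq L_k(\Hb')$ for all $k$. Hence $d(\Gb,\Hb)=0$, and $G_n/U_n\to\Hb$.

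As $\Hb$ has no half-edges, a ball of fixed radius in $G_n/U_n$ contains a half-edge with probability $o(1)$. So the set $F_n$ of edges incident with $U_n$ has rank $o(|V(G_n)|)$, and $G_n\setminus F_n\to\Hb$. Since the subsequence was arbitrary, $\min_F\big(\rho_{G_n}(F)+d(G_n\setminus F,\Hb)\big)\to0$ along the whole sequence. For bounded degrees, $U_n$ and $F_n$ are empty.
\end{proof}

The extra assumption on two-ended components cannot be dropped. The following is a version of the ladder example in~\cite{btt}.

\begin{ex}
All triangulations of an $n$-gon whose dual tree is a path are 2-isomorphic. One of them is the square of a path. A local-global limit $\Hb$ of a subsequence of these squares is $4$-regular, two-ended and weakly $3$-connected. Another such triangulation has degrees $3$ and $5$, apart from boundedly many vertices. Along the same subsequence, its cycle matroid converges to $\rho_\Hb$, although the graphs do not even converge to $\Hb$ locally.
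\end{ex}

\subsection{Consequences}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
Let $\Hb$ be a local-global limit of a subsequence. If $(\rho_{G_n})$ is quotient-convergent, then $\rho_{G_n}\qto\rho_\Hb$. By Lemma~\ref{lem:forward} and Theorem~\ref{thm:rigid}, it therefore suffices to show that $\Hb$ is rigid.

In the first case, the components are trees of minimum degree at least $3$, which are weakly $3$-connected and have infinitely many ends. In the second case, the components are infinite, and every nonempty finite vertex set has at least five outside neighbours. Suppose that a two-ended component has a separating pair of vertices. By Lemma~\ref{lem:acc}, it has infinitely many such pairs of bounded diameter, and each of them separates the two ends. Two distant pairs enclose a finite set with at most four outside neighbours, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonsofic}]
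By~\cite{al1,al2}, the Aldous--Lyons conjecture is false. After encoding edge labels by finite gadgets, this gives a simple bounded-degree graphing $\Hb_0$ that is not a local limit of finite graphs. Graphings with finite components are such limits, and mixtures of limits are limits, so we may assume that all components of $\Hb_0$ are infinite. Let $\Hb$ be obtained by replacing each vertex with a triangle and each edge with a complete bipartite graph between the two triangles. Its components are infinite and $3$-connected, so $\Hb$ is rigid.

If $\rho_{G_n}\qto\rho_\Hb$, then by Theorem~\ref{thm:rigid} some sequence of finite graphs converges locally to $\Hb$. In each of these graphs, group the vertices by their closed neighbourhoods, and keep one third of each group, rounded up. Applied to a component of $\Hb$, this operation returns a copy of the corresponding component of $\Hb_0$. So the resulting finite graphs converge locally to $\Hb_0$, a contradiction.
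\end{proof}

\end{document}
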